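\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak g}\nc{\fs}{\mathfrak s}\nc{\fh}{\mathfrak h}
\nc{\fn}{\mathfrak n}\nc{\fm}{\mathfrak m}\nc{\fp}{\mathfrak p}
\nc{\fsl}{\mathfrak{sl}}\nc{\fsp}{\mathfrak{sp}}\nc{\osp}{\mathfrak{osp}}
\nc{\C}{\mathbb C}\nc{\Z}{\mathbb Z}\nc{\WW}{\mathbb W}
\nc{\cC}{\mathcal C}\nc{\cF}{\mathcal F}\nc{\cK}{\mathcal K}\nc{\cU}{\mathcal U}
\nc{\fin}{\mathrm{fin}}\nc{\eps}{\varepsilon}\nc{\HH}{\mathrm H}
\nc{\Hom}{\operatorname{Hom}}\nc{\Ext}{\operatorname{Ext}}
\nc{\ad}{\operatorname{ad}}\nc{\gr}{\operatorname{gr}}\nc{\tr}{\operatorname{tr}}
\begin{document}

\title[Restricted integrable modules]{Restricted integrable modules over affine Lie superalgebras $\fsl(1|n)^{(1)}$ and $\osp(2|2n)^{(1)}$}
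\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all restricted integrable modules of positive level over $\fsl(1|n)^{(1)}$ and $\osp(2|2n)^{(1)}$, with no finiteness or weight assumptions. Their category has a canonical filtration, and we compute every layer. Each irreducible module is the socle of a unique free field module, and it need not be a highest weight module.
\end{abstract}
\maketitle

\section{Introduction}
Let $\fg$ be $\fsl(1|n)^{(1)}$, $n\ge 2$, or $\osp(2|2n)^{(1)}$, $n\ge1$. The even part of $\fg$ contains the affine Lie algebra $\fs=\fsl_n^{(1)}$ (resp., $\fsp_{2n}^{(1)}$) and a Heisenberg algebra with generators $z_m$, $m\in\Z$. Fix a positive integer $k$. Let $\cC$ be the category of restricted $[\fg,\fg]$-modules of level $k$ which are integrable over $\fs$. By~\cite{GS}, Thm.~6.3.1, this is the category of all modules over the simple affine vertex superalgebra $V_k(\fg)$.

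The irreducible highest weight modules in $\cC$ were classified in~\cite{KW}, and their characters were found in~\cite{S}. There are no other irreducible objects with finite-dimensional weight spaces~\cite{RF}. For $\fsl(1|n)^{(1)}$, Gorelik and Serganova~\cite{GS} used the results of~\cite{Ge} to describe by quivers the finitely generated modules which are sums of finite-dimensional generalized weight spaces. They also asked whether every irreducible object of $\cC$ is a highest weight module (\cite{GS}, \S~6.1).

In this paper we treat both series and drop the finiteness assumptions. Let $\cC_p$ consist of the modules on which $z_m$ is locally nilpotent for all $m>p$. Let $\cC^{\fin}\subset\cC_0$ consist of those on which, in addition, $z_0$ is locally finite. We obtain a chain of Serre subcategories
$$\cC^{\fin}\subset\cC_0\subset\cC_1\subset\cC_2\subset\cdots,$$
and each module in $\cC$ is a union of submodules lying in this chain. Denote by $P^+_{k-1}$ the finite set of irreducible integrable highest weight $[\fs,\fs]$-modules of level $k-1$. We prove the following.

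(a) The blocks of $\cC^{\fin}$ are given by a loop, or by the doubled quiver $A_\infty^\infty$ with zero relations (Theorem~\ref{blocks}).

(b) The quotient $\cC_0/\cC^{\fin}$ is a product, over $P^+_{k-1}$, of copies of the category of vector spaces over the field $\C(\zeta)$ (Theorem~\ref{generic}).

(c) For $p\geq 1$ the quotient $\cC_p/\cC_{p-1}$ is a product, over $P^+_{k-1}$, of copies of the category of $D[\zeta]$-modules, where $D$ is the algebra of differential operators on $\C^{p-1}\times\C^{\times}$ (Theorem~\ref{positive}).

For $\fsl(1|n)^{(1)}$, statement (a) is the block theorem of~\cite{GS} with the Casimir operator equal to zero. We give a different proof, which covers both series.

The equivalences come from the free field modules $\WW(\mu,B)$, where $\mu\in P^+_{k-1}$ and $B$ is a restricted module over the Heisenberg algebra. In Section~\ref{irr} we show that every irreducible $V_k(\fg)$-module is the socle of $\WW(\mu,B)$ for a unique $\mu$ and a unique irreducible $B$. It is a highest weight module only if $B$ is a Fock module. We prove a Bernstein inequality for $\cC$ and deduce that all holonomic $B$ occur. In particular, the question of~\cite{GS} has a negative answer. One might expect all irreducible $B$ to occur; we show that this is false (Theorem~\ref{simple}). We do not determine which non-holonomic $B$ occur, and we do not describe the extensions between different layers.

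The free field realization is the one of~\cite{QS}. For affine Lie algebras, Wakimoto modules with irregular singularities were compared with induced modules in~\cite{Fe}, \cite{ALZ}. Irreducibility criteria for restricted modules induced from characters were obtained in~\cite{FGXZ} for $\fsl_2^{(1)}$ and in~\cite{D1}, \cite{D2} for affine superalgebras; those induced modules are not integrable. Lemma~\ref{wak} follows the pattern of~\cite{Fr}, Prop.~6.3. The filtration in Section~\ref{pos} is modelled on the Kazhdan filtration for Whittaker modules (cf.~\cite{Sk}), and Section~\ref{irr} adapts the counting argument of~\cite{B}.

\section{Preliminaries}
Let $\dot\fg$ be $\fsl(1|n)$ or $\osp(2|2n)$. One has $\dot\fg=\dot\fg_{-1}\oplus\dot\fg_0\oplus\dot\fg_1$ and $\dot\fg_0=\dot\fs\oplus\C z$, where $\ad z=j$ on $\dot\fg_j$. Here $\dot\fs$ is $\fsl_n$ or $\fsp_{2n}$, and $\dot\fg_1$ is its standard module. Normalize the form by $(\theta,\theta)=2$ for the highest root $\theta$ of $\dot\fs$. Then $h^\vee$ is $n-1$ (resp., $n$), which is one less than the dual Coxeter number of $\dot\fs$. Set
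$$r:=\dim\dot\fg_1,\qquad \kappa:=k+h^\vee,\qquad \ell:=k(z,z)-r .$$
One has $(z,z)=-r/h^\vee$, so $\ell=\kappa(z,z)<0$. Choose dual bases $x^j\in\dot\fg_1$, $y^j\in\dot\fg_{-1}$ of root vectors. By invariance of the form,
\begin{equation}\label{xy}
[x^j,y^l]\in\delta_{jl}(z,z)^{-1}z+\dot\fs .
\end{equation}

From now on $\fg=\dot\fg[t,t^{-1}]\oplus\C K$, and similarly for $\fs$. We write $u_m:=ut^m$ and $\cU:=U(\fg)/(K-k)$. A module is \emph{restricted} if each vector is killed by $u_m$ for $m\gg0$. It is \emph{integrable} if the real root vectors of $\fs$ act locally nilpotently. Restricted modules carry the Sugawara operators $L_m$, and $\fh=\dot\fh\oplus\C K\oplus\C d$ acts on them with $d=-L_0$. We disregard the parity of modules. For $\Z_2$-graded modules the proofs are the same, and each category in our description has to be taken twice.

We identify $P^+_j$ with the set of dominant integral weights $\mu$ of $\dot\fs$ with $(\mu,\theta)\le j$. Every restricted integrable $\fs$-module of level $j\ge 0$ is a direct sum of irreducible highest weight modules labelled by $P^+_j$; see~\cite{DLM}, Thm.~3.7 and~\cite{GK}, Thm.~3.2.1.

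\subsection{Roots and sets of simple roots}
Let $\Pi$ be the set of simple roots of $\fs$, and let $W$ be its Weyl group. The roots $\beta$ with $\beta(z)=1$ form a chain $\{\beta_i\}_{i\in\Z}$, where $\beta_0,\dots,\beta_{r-1}$ are the weights of $\dot\fg_1$ in increasing order and $\beta_{i+r}=\beta_i+\delta$. The weights of the standard module show that
$$\alpha(i):=\beta_i-\beta_{i-1}\in\Pi,\quad \alpha(i)\ne\alpha(i+1),\quad s_{\alpha(i)}\beta_{i-1}=\beta_i,\quad (\beta_i,\beta_j)\le0 .$$
Let $\Delta^+_i$ consist of the positive even roots, the roots $\beta_j$ for $j\ge i$, and the roots $-\beta_j$ for $j<i$. Its set of simple roots is $\{\beta_i,-\beta_{i-1}\}\cup(\Pi\setminus\{\alpha(i)\})$, and the odd reflection in $\beta_i$ takes $\Delta_i^+$ to $\Delta^+_{i+1}$. Let $\fn_i,\fn_i^-$ be the corresponding nilpotent subalgebras. Choose Weyl vectors with $\rho_{i+1}=\rho_i+\beta_i$. Then $(\rho_i,\alpha(i))=0$ and $(\rho_i,\alpha^\vee)=1$ for the other $\alpha\in\Pi$.

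A non-zero vector killed by $\fn_i$ is called \emph{$i$-singular}. The Casimir operator acts by zero, so the weight $\nu-\rho_i$ of such a vector satisfies
\begin{equation}\label{cas}
(\nu,\nu)=(\rho_0,\rho_0).
\end{equation}
On a $0$-singular vector of $\dot\fs$-weight $\mu$, the operator $L_0$ acts as $c_\mu(z_0)$, where
$$c_\mu(\zeta):=(\mu,\mu+2\rho_{\dot\fs})/2\kappa+(\zeta^2-r\zeta)/2\ell .$$

Let $\sigma$ be an automorphism of $\dot\fg$ which sends $z$ to $-z$ and preserves the Cartan and Borel subalgebras of $\dot\fs$. It extends to $\fg$, preserves the operators $L_m$, and takes $\Delta_i^+$ to $\Delta^+_{r-i}$.

\subsubsection{}
Let $X$ be the set of $\lambda\in\fh^*$ which have level $\kappa$, satisfy~\eqref{cas}, and have $(\lambda,\alpha^\vee)\in\Z_{>0}$ for all $\alpha\in\Pi$. Restricting $\lambda-\rho_0$ to $\dot\fh$ identifies $X$ with $P^+_{k-1}\times\C$; we write $\lambda=(\mu,\zeta)$. The real parts of $(\lambda,\beta_i)$ strictly increase from $-\infty$ to $\infty$. We call $\lambda$ \emph{atypical} if $(\lambda,\beta_i)=0$ for some (necessarily unique) $i$, and \emph{typical} otherwise.

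\begin{lem}\label{order}
Let $\lambda\neq\lambda'$ lie in $X$.

(i) If $\lambda'-\lambda\in\Z_{\ge0}\Delta_i^+$, then $\lambda'(z)\neq\lambda(z)$.

(ii) If this inclusion holds for arbitrarily large $i$, then $(\lambda'-\lambda)(z)\in\Z_{<0}$.
\end{lem}
\begin{proof}
Suppose that $s:=(\lambda'-\lambda)(z)\ge0$. Since $\beta_j-\beta_l\in\Z_{\ge0}\Pi$ for $j>l$, the weight $\lambda'-\lambda$ is the sum of some $\gamma\in\Z_{\ge0}\Pi$ and of $s$ roots $\beta_j$ with $j\ge i$. If $s=0$, then~\eqref{cas} gives $(\lambda+\lambda',\gamma)=0$, so $\gamma=0$. If $s>0$ and $i\geq 0$, then $(\lambda'-\lambda)(d)\ge\lfloor i/r\rfloor$, which bounds $i$.
\end{proof}

\subsection{Depth}
\subsubsection{}\label{pbw}
Let $u_1,u_2,\dots$ be locally nilpotent operators, almost all of which kill a vector $v$. Then only finitely many of the vectors $u_1^{n_1}\cdots u_j^{n_j}v$ are non-zero. This applies to a root basis of $\fn_i$ acting on $M\in\cC_0$. Thus $U(\fn_i)v$ is finite-dimensional, and each non-zero $M\in\cC_0$ contains an $i$-singular vector.

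\subsubsection{}\label{loc}
Let $M\in\cC$, $p\ge1$ and $u\in\fg$. Each vector of $M$ is killed by $(\ad z_p)^ju$ for $j\gg0$. By the binomial formula, the generalized eigenspaces of $z_p$ are submodules. Hence $M$ is the union of its maximal submodules lying in $\cC_0,\cC_1,\dots$. An irreducible module lies in some $\cC_p$; the least such $p$ is its \emph{depth}.

The space $M[z_p^{-1}]$ is a $\fg$-module with the action
$$u(z_p^N\otimes v):=\sum_{j\ge0}(-1)^j\binom Nj z_p^{N-j}\otimes\bigl((\ad z_p)^ju\bigr)v .$$
Indeed, after multiplication by $z_p^{-N}$ the identities to be checked are polynomial in $N$, and they hold for $N\ge0$. We obtain an exact functor from $\cC_p$ to the full subcategory $\cC_p^\circ\subset\cC_p$ where $z_p$ is bijective. It is left adjoint to the inclusion and has kernel $\cC_{p-1}$. Therefore $\cC_p/\cC_{p-1}\cong\cC_p^\circ$, see~\cite{Ga}, Ch.~III.

Similarly, $\C(z_0)\otimes_{\C[z_0]}M$ is a $\fg$-module, where $u_mf(z_0)=f(z_0-j)u_m$ for $u\in\dot\fg_j$. This identifies $\cC_0/\cC^{\fin}$ with the subcategory $\cC_0^\circ\subset\cC_0$ where all non-zero polynomials in $z_0$ are bijective.

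\subsection{Free fields}
Let $F$ be the vertex superalgebra generated by odd fields $\psi^j=\sum\psi^j_mw^{-m-1}$ and $\psi^{*j}=\sum\psi^{*j}_mw^{-m}$, $1\le j\le r$, whose only non-zero brackets are $[\psi^j_m,\psi^{*j}_{-m}]=1$. They have conformal weights $1,0$ and \emph{charges} $1,-1$. We identify the span of the $\psi^j$ with $\dot\fg_1$. The currents $J^u:=\sum_j{:}[u,\psi^j]\psi^{*j}{:}$, $u\in\dot\fg_0$, have the level $\tr_{\dot\fg_1}(\ad u\,\ad v)$. They make $F$ an integrable $\fs$-module of level $1$, and $J^u_m$ is locally nilpotent for $m>0$.

Let $V'$ be the universal affine vertex algebra of $\dot\fg_0$ for the form $k(u,v)-\tr_{\dot\fg_1}(\ad u\,\ad v)$, with generators $u'$. Thus $\fs$ has level $k-1$ in $V'$, and $[z'_m,z'_{-m}]=m\ell$. Let $L'_m,L^F_m$ be the Virasoro operators of $V',F$. The following realization is known (see~\cite{QS}); we include a proof.

\begin{lem}\label{ff}
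There is a homomorphism $\phi:V^k(\fg)\to V'\otimes F$ with
$$x^j\mapsto\psi^j,\qquad u\mapsto u'+J^u\ \ (u\in\dot\fg_0),\qquad y^l\mapsto\sum_j\psi^{*j}[x^j,y^l]'+Y^l,$$
where $Y^l\in F$ has conformal weight $1$ and charge $-1$. Moreover,
\begin{equation}\label{vir}
L_m\mapsto L'_m+L^F_m-\frac r{2\ell}(m+1)z'_m .
\end{equation}
\end{lem}
\begin{proof}
The first two formulas define $\phi$ on the subalgebra generated by $\dot\fg_0+\dot\fg_1$. The operators $\psi^j_m$, $m\ge0$, act on $V'\otimes F$ as the derivatives in the odd variables $\psi^{*j}_{-m}$. Their joint kernel contains no element of negative charge.

For $y\in\dot\fg_{-1}$ and $m\ge0$, the vectors $c^j_m:=\phi(x^j_my)$ are already defined. They vanish for $m>1$ and satisfy $\psi^j_mc^l_{m'}+\psi^l_{m'}c^j_m=0$. By the Poincar\'e lemma there is a unique $\phi(y)$ of charge $-1$ with $\psi^j_m\phi(y)=c^j_m$. It has conformal weight $1$, so it has the stated form. Now consider, in this order, $\phi(u)_m\phi(y)-\phi(u_my)$ and $\phi(y^j)_m\phi(y^l)$ for $m\ge0$. They have negative charge and lie in the joint kernel by the Jacobi identity. Hence they vanish, and $\phi$ is a homomorphism.

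The fields $\psi^j$ and $u'+J^u$ are primary of weight $1$ for both sides of~\eqref{vir}; here one uses $L_1^FJ^z=r|0\rangle$. So the difference of the two conformal vectors commutes with these fields. Since it has charge $0$, it lies in $V'$ and is central there. It is therefore killed by $L'_0$. As it has weight $2$, it is zero.
\end{proof}

\subsubsection{}\label{heis}
By a \emph{Heisenberg module} we mean a restricted module $B$ over the operators $z'_m$. For $\mu\in P^+_{k-1}$ let $L'(\mu)$ be the irreducible $\fs$-module of level $k-1$ with a highest weight vector $v_\mu$. Set
$$\WW(\mu,B):=L'(\mu)\otimes B\otimes F\in\cC .$$
Let $D_p$ be the Weyl algebra generated by $z'_m$, $0<|m|\le p$. If $z'_m$ is locally nilpotent on $B$ for all $m>p$, then
\begin{equation}\label{svn}
B=\C[z'_m:m<-p]\otimes E,
\end{equation}
where the joint kernel $E$ of these operators is an arbitrary $D_p[z'_0]$-module (the Stone--von Neumann lemma). In this case $\WW(\mu,B)\in\cC_p$. For $m>0$ the operator $J^z_m$ is locally nilpotent and commutes with $z'_m$. So $z_m$ is bijective on $\WW(\mu,B)$ if and only if $z'_m$ is bijective on $B$.

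An irreducible $B$ has the form~\eqref{svn} for some $p$, with $E$ irreducible and $z_0'$ scalar. We call $B$ \emph{holonomic} if $E$ is a holonomic $D_p$-module, i.e. has Gelfand--Kirillov dimension $p$. For $p=0$ we get the Fock modules $B_\zeta$, where $z'_0=\zeta$.

\section{The category of integrable modules of depth zero}
In this section we describe $\cC^{\fin}$ and $\cC_0/\cC^{\fin}$.

\subsection{Maximal integrable quotients and Wakimoto modules}
Choose root vectors $e_{\beta_j},f_{\beta_j}$ dual to each other. Let $\psi_{\beta_j}$ be the mode $\phi(e_{\beta_j})$, and let $\psi^*_{\beta_j}$ be the dual mode. Let $|i\rangle\in F$ be the vector killed by $\psi_{\beta_j}$ for $j\ge i$ and by $\psi^*_{\beta_j}$ for $j<i$, normalized by $|i\rangle=\psi_{\beta_i}|i+1\rangle$.

For $\lambda=(\mu,\zeta)\in X$ set $\WW(\lambda):=\WW(\mu,B_\zeta)$ and $v_i:=v_\mu\otimes1\otimes|i\rangle$. By~\eqref{vir}, $\fh$ acts diagonally on $\WW(\lambda)$. The vector $v_i$ spans the unique highest weight space for $\Delta_i^+$, and its weight is $\lambda-\rho_i$.

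Set $R:=\C[[\eps]]$ and $\lambda_\eps:=(\mu,\zeta+\eps)$. Let $V_i(\lambda)$ be the maximal integrable quotient of the Verma module over $R$ for $\Delta^+_i$ with highest weight $\lambda_\eps-\rho_i$. It is defined by the relations $f_\alpha^{(\lambda-\rho_i,\alpha^\vee)+1}v=0$, $\alpha\in\Pi$, on the generator $v$. So this construction commutes with base change.

\begin{lem}\label{wak}
(i) For $i\ll0$ each $i$-singular vector of $\WW(\lambda)$ is proportional to $v_i$.

(ii) For $i\gg0$ the natural map $V_i(\lambda)/\eps V_i(\lambda)\to\WW(\lambda)$ is bijective.
\end{lem}
\begin{proof}
Write $N:=L'(\mu)\otimes B_\zeta$.

(i) An $i$-singular weight vector is killed by $\psi_{\beta_j}$ for $j\ge i$. So it lies in $N\otimes\Lambda(\psi_{\beta_j}:j<i)|i\rangle$. Its component of maximal weight in $N$ is singular in $N$. Hence its weight is $\lambda+\gamma-\rho_i$, where $\gamma$ is a sum of roots $\beta_j$ with $j<i$. By~\eqref{cas}, $2(\lambda,\gamma)+(\gamma,\gamma)=0$. But $(\gamma,\gamma)\le0$, and for $i\ll0$ we have $\operatorname{Re}(\lambda,\beta_j)<0$ for all $j<i$. Thus $\gamma=0$.

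(ii) Let $\Gamma$ be the monoid generated by $\beta_j$, $j\ge i$. We claim that the weights of $\HH_0(\fn_i^-,\WW(\lambda))$ and $\HH_1(\fn_i^-,\WW(\lambda))$ have the form
\begin{equation}\label{hom}
w\lambda-\gamma-\rho_i,\qquad w\in\{1\}\cup\{s_\alpha:\alpha\in\Pi\},\quad\gamma\in\Gamma .
\end{equation}
Let $\fn^-_{\bar0}$ be the even part of $\fn_i^-$, let $\mathfrak x$ be the span of $e_{\beta_j}$, $j<i$, and set $\fm:=\fn^-_{\bar0}\oplus\mathfrak x$. The weights of $\fn_i^-/\fm$ lie in $-\Gamma$. By the Hochschild--Serre spectral sequence it is enough to prove the claim for $\fm$. The abelian ideal $\mathfrak x\subset\fm$ acts freely on $F$, so
$$\HH_\bullet(\fm,\WW(\lambda))=\HH_\bullet(\fn^-_{\bar0},N\otimes F/\mathfrak xF).$$
The weights of $F/\mathfrak xF$ differ from that of $|i\rangle$ by elements of $-\Gamma$. The module $B_\zeta$ is free of rank one over $\C[z'_m:m<0]$, and $L'(\mu)$ is given by the relations $f_\alpha^{(\lambda,\alpha^\vee)}v_\mu=0$. The claim follows.

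Let $Z$ be the cokernel of our map or, once this is known to vanish, its kernel. Suppose that $Z\ne0$ and let $\nu-\rho_i$ be a maximal weight of $Z$. Then $\nu\ne\lambda$, and this weight occurs in $\HH_0(\fn_i^-,Z)$. By the long exact sequence it has the form~\eqref{hom}. By~\eqref{cas}, $2(w\lambda,\gamma)=(\gamma,\gamma)\le0$, and for $i\gg0$ this forces $\gamma=0$. Thus $\nu=s_\alpha\lambda$. This is impossible, since $\nu-\rho_i$ and $\rho_i$ are dominant for $\fs$.
\end{proof}

\subsubsection{}
Applying $e_{\beta_i}$ and $f_{\beta_i}$ to the generators gives maps $V_i(\lambda)\rightleftarrows V_{i+1}(\lambda)$. Both compositions are equal to
$$(\lambda_\eps,\beta_i)=(\lambda,\beta_i)+\eps/(z,z).$$
Hence $V_i(\lambda)$ does not depend on $i$ for $i\gg0$, nor for $i\ll0$. Denote these two modules by $V^+(\lambda)$ and $V^-(\lambda)$, and their irreducible quotients by $L^\pm(\lambda)$. The automorphism $\sigma$ interchanges the two families.

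\begin{prop}\label{VV}
The socle of $\WW(\lambda)$ is $L^-(\lambda)$. There are exact sequences
$$0\to V^{\mp}(\lambda)\to V^\pm(\lambda)\to L^\pm(\lambda)\to0 .$$
If $\lambda$ is typical, then $V^+(\lambda)\cong V^-(\lambda)$ and $\WW(\lambda)$ is irreducible.
\end{prop}
\begin{proof}
By Lemma~\ref{wak}(ii) and Nakayama's lemma, $V^+(\lambda)\cong\WW(\mu,B_{\zeta+\eps})$. So its weight spaces are free over $R$. Using $\sigma$, we get the same for $V^-(\lambda)$. By Lemma~\ref{wak}(i), each non-zero submodule of $\WW(\lambda)$ contains $v_i$ for $i\ll0$. Hence the image of $V^-(\lambda)$ in $\WW(\lambda)$ is irreducible and equals the socle.

For typical $\lambda$ all $V_i(\lambda)$ are isomorphic, and the assertions follow. For atypical $\lambda$ we have maps $\varphi:V^-\to V^+$ and $\varphi':V^+\to V^-$ whose compositions are, after rescaling, equal to $\eps$. They are injective, and $\varphi$ induces
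$$V^-/\varphi'V^+\cong\varphi V^-/\eps V^+=L^-(\lambda).$$
The other sequence is obtained by applying $\sigma$.
\end{proof}

\subsection{Simple modules}
Set $\tau\lambda:=\lambda$ for typical $\lambda\in X$. If $(\lambda,\beta_i)=0$, let $j>0$ be minimal such that $\lambda+j\beta_i$ is regular for $\fs$, and let $\tau\lambda\in X$ be its dominant $W$-conjugate. The existence of $j$ is part of the next statement.

\begin{prop}\label{hw}
Each of the maps $\lambda\mapsto L^\pm(\lambda)$ is a bijection from $X$ to the set of irreducible modules in $\cC^{\fin}$. One has $L^-(\lambda)=L^+(\tau\lambda)$.
\end{prop}
\begin{proof}
By~\ref{pbw}, an irreducible $L\in\cC^{\fin}$ has a highest weight $\nu_i-\rho_i$ for each $i$. Set $b_i:=(\nu_i,\beta_i)$. By the odd reflection rule, $\nu_{i+1}=\nu_i$ if $b_i\ne0$, and $\nu_{i+1}=\nu_i+\beta_i$ if $b_i=0$. By integrability, $\nu_i$ is dominant and $(\nu_i,\alpha)>0$ for $\alpha\in\Pi\setminus\{\alpha(i)\}$. In particular,
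$$b_i-b_{i-1}=(\nu_i,\alpha(i))\ge0 .$$
If $b_i\ne0$, then $\nu_i=\nu_{i+1}$ lies in $X$, because $\alpha(i)\ne\alpha(i+1)$.

If $b_i=\dots=b_{i+r}=0$, then $\nu_i-\rho_i$ is orthogonal to $\beta_{i+r}-\beta_i=\delta$, contrary to $k\ne0$. So the zeros of $b_i$ form a finite, possibly empty, interval $[i_0,i_1]$. Hence $\nu_i$ is a constant element of $X$ for $i\gg0$ and for $i\ll0$. This proves the first assertion.

Let $L=L^-(\lambda)$ with $\lambda$ atypical, so that $\nu_{i_0}=\lambda$. For $i_0<i\le i_1$ the weight $\nu_i$ is fixed by $s_{\alpha(i)}$. Setting $w_i:=s_{\alpha(i)}\cdots s_{\alpha(i_0+1)}$, we get by induction
$$w_i\beta_{i_0}=\beta_i,\qquad \nu_{i+1}=w_i\bigl(\lambda+(i+1-i_0)\beta_{i_0}\bigr)\qquad(i_0\le i\le i_1).$$
The weights $\nu_{i_0+1},\dots,\nu_{i_1}$ are singular and $\nu_{i_1+1}$ is regular. Thus $\nu_{i_1+1}=\tau\lambda$.
\end{proof}

\subsection{Blocks}
Let $\cF$ be the category of finitely generated modules in $\cC^{\fin}$. For $\fsl(1|n)^{(1)}$ it is the part of the category of~\cite{GS} on which the Casimir operator is zero.

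\subsubsection{}\label{length}
By~\ref{pbw}, each $M\in\cF$ has a finite filtration by highest weight modules for $\Delta_0^+$. So its generalized weight spaces are finite-dimensional. Since $\ell<0$, the real part of $c_\mu(\zeta+j)$ tends to $-\infty$ as the integer $j$ tends to $\pm\infty$. The set $P^+_k$ is finite and the real parts of the eigenvalues of $L_0$ on $M$ are bounded below. Hence only finitely many highest weights can occur among the irreducible subquotients, and $M$ has finite length.

The contragredient duality preserves $\cF$ and fixes the irreducible modules, so $\Ext^1(L,L')\cong\Ext^1(L',L)$ for these. We view $V=V^\pm(\lambda)$ as the pro-object $\varprojlim V/\eps^mV$ of $\cF$.

\begin{lem}\label{ext}
One has $\Ext^1(V^\pm(\lambda),L^\pm(\lambda'))=0$ unless $\pm(\lambda'-\lambda)(z)\in\Z_{<0}$.
\end{lem}
\begin{proof}
By symmetry, take the upper sign and assume that $(\lambda'-\lambda)(z)\notin\Z_{<0}$. By Lemma~\ref{order}(ii), for $i\gg0$ no weight of $L^+(\lambda')$ is greater than $\lambda-\rho_i$ with respect to $\Delta_i^+$. Let $M$ be an extension of $V_i(\lambda)/\eps^mV_i(\lambda)$ by $L^+(\lambda')$. Lift the generator to a generalized weight vector of $M$. The lift is $i$-singular, so it defines a map $V_i(\lambda)\to M$ which lifts the projection.
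\end{proof}

\begin{thm}\label{blocks}
The blocks of $\cF$ correspond to the orbits of $\tau$ on $X$. A typical block is equivalent to the category of finite-dimensional $\C[\eps]$-modules on which $\eps$ is nilpotent. An atypical block is equivalent to the category of finite-dimensional nilpotent representations of the quiver
$$\cdots\rightleftarrows\bullet\overset{\xi}{\underset{\eta}{\rightleftarrows}}\bullet\overset{\xi}{\underset{\eta}{\rightleftarrows}}\bullet\rightleftarrows\cdots\qquad\text{with relations }\ \xi^2=\eta^2=0 .$$
The blocks of $\cC^{\fin}$ consist of unions of such representations.
\end{thm}
\begin{proof}
Suppose that $\Ext^1(L^+(\lambda),L^+(\lambda'))\ne0$. By duality we may assume that $(\lambda'-\lambda)(z)\notin\Z_{<0}$. Proposition~\ref{VV} and Lemma~\ref{ext} give $\Hom(V^-(\lambda),L^+(\lambda'))\ne0$, that is, $\lambda'=\tau\lambda$. So $\cF$ decomposes according to the orbits of $\tau$.

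For typical $\lambda$, Lemma~\ref{ext} now shows that $V^+(\lambda)$ is a projective cover of $L^+(\lambda)$. Its endomorphism algebra is $R$.

For atypical $\lambda$ set $\lambda_m:=\tau^m\lambda$ and $S_m:=L^+(\lambda_m)=L^-(\lambda_{m-1})$. The real part of $\lambda_m(z)$ strictly increases with $m$. Consider the fibre product
$$P_m:=V^+(\lambda_m)\times_{S_m}V^-(\lambda_{m-1}).$$
By Proposition~\ref{VV}, it is an extension of $V^+(\lambda_m)$ by $V^+(\lambda_{m-1})$. So Lemma~\ref{ext} gives $\Ext^1(P_m,S_j)=0$ for $j\ge m$. It is also an extension of $V^-(\lambda_{m-1})$ by $V^-(\lambda_m)$, which gives the same for $j\le m$. Hence $P_m$ is projective.

The kernel of $P_m\to S_m$ is $V^-(\lambda_m)\oplus V^+(\lambda_{m-1})$. By Proposition~\ref{VV} the two summands are uniserial, with layers
$$S_{m+1},S_m,S_{m+1},\dots\qquad\text{and}\qquad S_{m-1},S_m,S_{m-1},\dots .$$
Their heads differ, so a map from $P_m$ to an irreducible module kills one of them. It therefore factors through $V^+(\lambda_m)$ or $V^-(\lambda_{m-1})$. Thus $P_m$ is a projective cover of $S_m$.

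Let $\xi$ and $\eta$ be the compositions
$$P_m\to V^+(\lambda_m)\subset P_{m+1},\qquad P_{m+1}\to V^-(\lambda_m)\subset P_m .$$
Then $\xi^2=\eta^2=0$. The images of the alternating products ending in $P_m$ run exactly once through the non-zero terms of the two uniserial chains. Hence these products and the identities form topological bases of the spaces $\Hom(P_j,P_m)$. The functor $\bigoplus_m\Hom(P_m,-)$ is the required equivalence (\cite{Ga}, Ch.~IV). The last assertion follows from~\ref{length}.
\end{proof}

\subsection{Modules without $z_0$-torsion}
Let $G_\mu:=\WW(\mu,B_\zeta)$, where now $\zeta$ is a variable and $B_\zeta$ is taken over $\C(\zeta)$.

\begin{thm}\label{generic}
Each object of $\cC_0^\circ\cong\cC_0/\cC^{\fin}$ is a direct sum of the objects $G_\mu$, $\mu\in P^+_{k-1}$. These are simple and pairwise non-isomorphic, with endomorphism algebra $\C(\zeta)$. Every irreducible module in $\cC_0$ lies in $\cC^{\fin}$.
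\end{thm}
\begin{proof}
Work over $\C[\zeta]$ and specialize to a typical point. By Proposition~\ref{VV}, $G_\mu$ is the maximal integrable quotient of a Verma module over $\C(\zeta)$, and its $0$-singular vectors lie in $\C(\zeta)v_0$. With~\ref{pbw}, this gives the second assertion.

Let $M\in\cC_0^\circ$ and let $v\in M$ be $0$-singular of $\dot\fs$-weight $\mu$. The vector $e_{\beta_0}f_{\beta_0}v=(z_0/(z,z)+\mathrm{const})v$ is non-zero. So $f_{\beta_0}v$ is $1$-singular. Its weight is dominant for $\alpha(0)=\delta-\theta$, which means that $\mu\in P^+_{k-1}$. Hence $v$ lies in a copy of $G_\mu$.

Let $M'\subset M$ be the sum of all such copies, and suppose that $M'\ne M$. Take a $0$-singular vector in $M/M'$ of $\dot\fs$-weight $\mu$. The operator $L_0$ is $\C(z_0)$-linear, and it is diagonalizable on $M'$. So our vector lifts to a generalized eigenvector $v$ of $L_0$ with eigenvalue $c_\mu(z_0)$ and $\dot\fs$-weight $\mu$. Since $v\notin M'$, it is not $0$-singular. By~\ref{pbw} there is $u\in U(\fn_0)$ of weight $\gamma\ne0$ such that $uv$ is $0$-singular, say of $\dot\fs$-weight $\mu'$. Comparing the eigenvalues of $L_0$, we get
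$$c_{\mu'}(z_0)=c_\mu(z_0-\gamma(z))-\gamma(d).$$
The linear terms give $\gamma(z)=0$. Then $\gamma$ is the difference of the weights $(\mu',0),(\mu,0)\in X$, contrary to Lemma~\ref{order}(i).

An irreducible module in $\cC_0$ outside $\cC^{\fin}$ has no $z_0$-torsion, so it embeds in some $G_\mu$. It then contains $f(\zeta)v_0$ for some $f\neq0$. But $\zeta f(\zeta)v_0$ generates a strictly smaller submodule, a contradiction.
\end{proof}

\section{Modules of positive depth}\label{pos}
Fix $p\ge1$ and integers $a,b$ with $a+b=p+1$.

\subsection{A filtration}
The algebra $\cU$ is generated by $x^j_m,y^j_m,z_m$ and $u_m$, where $u$ runs through a basis of $\dot\fs$. Assign to them the degrees
$$\deg x^j_m=m-a+\tfrac12,\qquad\deg y^j_m=m-b+\tfrac12,\qquad \deg z_p=0,$$
and give the remaining even generators $z_m,u_m$ the degree $m-p+\frac12$. Scalars have degree $0$. Since $p\ge1$, the bracket of generators of degrees $e,e'$ is a sum of terms of degree $>e+e'$. By~\eqref{xy}, the only exception is the term $z_p/(z,z)$ in $[x^j_m,y^j_{p-m}]$, which has degree $e+e'$.

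For $j\in\frac12\Z$ let $\cU^{\ge j}$ be the span of the products of degree $\ge j$. For any ordering of the generators, the PBW monomials of degree $\ge j$ form a basis of $\cU^{\ge j}$. The element $z_p$ is central in $\gr\cU$.

Let $\cU'$ be the algebra generated by the modes $u'_m$ ($u\in\dot\fg_0$), $\psi^j_m$ and $\psi^{*j}_m$. Filter it in the same way, with
$$\deg u'_m=\deg u_m,\qquad\deg\psi^j_m=\deg x^j_m,\qquad\deg\psi^{*j}_{m-p}=\deg y^j_m .$$
The terms of $J^u_m$ have degree $m$, and those of $Y^j_m$ have degree $p+\deg y^j_m$. So Lemma~\ref{ff} gives, modulo terms of higher degree,
\begin{equation}\label{symb}
x^j_m\equiv\psi^j_m,\qquad u_m\equiv u'_m,\qquad y^j_m\equiv(z,z)^{-1}z'_p\psi^{*j}_{m-p}.
\end{equation}

Let $\cK$ be the category of $\cU$-modules on which $z_p$ is bijective and each vector is killed by some $\cU^{\ge j}$. Define $\cK'$ for $\cU'$ in the same way. The objects of $\cK'$ are restricted, so they have the form $N\otimes F$ for a $V'$-module $N$. By~\eqref{symb}, $\phi$ makes them into objects of $\cK$.

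\begin{prop}\label{equiv}
The functor $\cK'\to\cK$ is an equivalence. For $M\in\cK'$, the generators of positive degree in $\cU$ and those in $\cU'$ have the same joint kernel on $M$.
\end{prop}
\begin{proof}
For $j>0$ set
$$Q_j:=(\cU/\cU\,\cU^{\ge j})\otimes_{\C[z_p]}\C[z_p^{\pm1}],$$
where $z_p$ acts on the first factor from the right. This module has the basis $u^-u^+z_p^N$, $N\in\Z$. Here $u^-$ and $u^+$ are PBW monomials in the generators of negative and of positive degree, and $\deg u^+<j$. The degree defines an exhaustive filtration on $Q_j$ with $Q_j^{\ge j}=0$. Since $z_p$ is bijective on $\gr Q_j$, it is bijective on each $Q_j^{\ge i}$. Hence $Q_j\in\cK$.

For $M\in\cK$, the subspace $M_j$ killed by $\cU^{\ge j}$ is stable under $z_p^{-1}$. Indeed, let $z_pv\in M_j$ and $u\in\cU^{\ge i}$ with $i\ge j$. Then $z_puv=[z_p,u]v$ and $[z_p,u]\in\cU^{\ge i+1/2}$, so $uv=0$ by descending induction on $i$. Therefore $\Hom(Q_j,M)=M_j$.

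The same construction gives $Q'_j\in\cK'$ with the analogous properties. By~\eqref{symb}, there is a filtered $\cU$-homomorphism $Q_j\to Q'_j$ with $1\mapsto1$. On the associated graded spaces it takes $u^-u^+z_p^N$ to a non-zero multiple of the corresponding basis element of $Q'_j$, with $N$ increased by the number of factors $y^l_m$. This is a bijection of bases. The filtrations are exhaustive and vanish in high degrees, so
$$Q_j\cong Q'_j .$$

Consequently $\cU'v\subset\sum_N\cU z_p^Nv$ for each vector $v$ in an object of $\cK'$. Thus every $\cU$-submodule stable under $z_p^{-1}$ is a $\cU'$-submodule. Applied to the graph of a morphism, this shows that the functor is full; it is clearly faithful. Each $M\in\cK$ is a quotient of a direct sum of modules $Q_j$. The kernel is stable under $z_p^{-1}$, so $M$ comes from $\cK'$. Finally, the two joint kernels are represented by $Q_{1/2}$ and $Q'_{1/2}$.
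\end{proof}

\subsection{The quotient categories}
Set $D_p^\circ:=D_p[(z'_p)^{-1}]$. This is the algebra of differential operators on $\C^{p-1}\times\C^\times$.

\begin{thm}\label{positive}
The category $\cC^\circ_p\cong\cC_p/\cC_{p-1}$ is equivalent to the category of families $(E_\mu)_{\mu\in P^+_{k-1}}$ of $D_p^\circ[z'_0]$-modules. The equivalence is
$$(E_\mu)\mapsto\bigoplus_\mu\WW\bigl(\mu,\C[z'_m:m<-p]\otimes E_\mu\bigr).$$
\end{thm}
\begin{proof}
The generators of positive degree are odd root vectors, the $z_m$ with $m>p$, and the $u_m$ with $u\in\dot\fs$, $m\ge p$. They act locally nilpotently on each $M\in\cC_p$. By~\ref{pbw}, $\cC_p^\circ$ is exactly the subcategory of integrable modules in $\cK$.

A real root vector of $\fs$ acts on $N\otimes F$ as the sum of two commuting operators, and the one on $F$ is locally nilpotent. So $N\otimes F$ is integrable if and only if $N$ is. It remains to apply Proposition~\ref{equiv}, complete reducibility over $\fs$, and~\eqref{svn}.
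\end{proof}

\begin{cor}\label{whit}
Consider the modules in $\cC$ on which $z_m$ is locally finite for all $m\ge0$. The blocks of this category are the blocks of $\cC^{\fin}$, together with one block for each triple $(\mu,\zeta,\chi)$, where $(\mu,\zeta)\in X$ and $\chi=(\chi_m)_{m>0}$ is a non-zero sequence with finite support. Each of the latter is equivalent to the category of $\C[\eps]$-modules with $\eps$ locally nilpotent. Its irreducible object is $\WW(\mu,B)$, where $B$ is generated by a vector on which $z'_0=\zeta$ and $z'_m=\chi_m$ for $m>0$. This is not a highest weight module.
\end{cor}
\begin{proof}
By~\ref{loc}, such a module is the direct sum of submodules on which all $z_m-\chi_m$, $m>0$, are locally nilpotent. If $\chi_p$ is the last non-zero term of $\chi$, the summand and all its submodules lie in $\cC_p^\circ$. Apply Theorem~\ref{positive} and the Stone--von Neumann lemma for the operators $z'_m-\chi_m$.
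\end{proof}

\section{Irreducible modules over the simple affine vertex superalgebra}\label{irr}
A simple object of a quotient category need not come from an irreducible module. To decide when it does, we estimate the growth of modules in $\cC_p$.

\subsection{A Bernstein inequality}
Fix $p\ge1$. We now use an increasing filtration $\cU_{\le j}$. It is defined by giving $u_m$ the degree $-m$ for $u\in\dot\fs+\dot\fg_1$, and the degree $p+1-m$ for $u\in\C z+\dot\fg_{-1}$.

\subsubsection{}\label{fil}
Let $B$ be a Heisenberg module generated by a vector $e$ with $z'_me=0$ for $m>p$. Filter $B$ by applying to $e$ the monomials in $z'_m$, $m\le p$, where $z'_m$ has degree $p+1-m$. Then $\gr B$ is a cyclic module over $A:=\C[z'_m:m\le p]$. Grade $L'(\mu)$ and $F$ by energy, starting from $0$, and let $\chi_\mu(q),\chi_F(q)$ be their graded dimensions.

We obtain a filtration on $\WW(\mu,B)$. By Lemma~\ref{ff} it is compatible with $\cU_{\le j}$. On the associated graded space, $x^j_m$ acts as $\psi^j_m$, the element $z_m$ acts as $z'_m$, and $u_m$ acts as $u'_m+J^u_m$ for $u\in\dot\fs$. Finally,
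\begin{equation}\label{ysymb}
y^j_m\ \text{ acts as }\ (z,z)^{-1}\sum_{l\le p}z'_l\psi^{*j}_{m-l}.
\end{equation}
For $0<q<1$ set
$$\Theta(q):=(1-q)^{-p-1}\chi_0(q)\chi_F(q)\prod_{m>p}(1-q^{p+1+m})^{-1}.$$
Recall that $\chi_\mu(q)/\chi_0(q)$ has a finite positive limit as $q\to1$ (\cite{K}, \S~13.13).

\begin{prop}\label{bern}
There is a constant $c=c(\fg,k,p)>0$ with the following property. Every non-zero $Z\in\cC_p$ on which $z_0$ is locally finite contains a vector $v$ with
$$\liminf_{q\to1}\ \Theta(q)^{-1}\sum_{j\ge0}\dim(\cU_{\le j}v)\,q^j\ge c .$$
\end{prop}
\begin{proof}
We first find $v$ such that $\cU v$ embeds in a module $\WW(\mu,B)$ as in~\ref{fil}, with
$$v=v_\mu\otimes e\otimes|ar\rangle\quad\text{for some }a\in\Z .$$
Let $p'$ be minimal such that $Z$ has a non-zero submodule $Z'\in\cC_{p'}$. If $p'=0$, then $Z'$ contains some $L^-(\lambda)\subset\WW(\lambda)$, and we take $v=v_{ar}$ with $a\ll0$. If $p'>0$, then $Z'$ embeds in $Z'[z_{p'}^{-1}]$. By Theorem~\ref{positive} this localization contains a vector of the required form. Multiplying it by a power of $z_{p'}$, we get a vector of the same form in $Z'$.

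Write $B$ as in~\eqref{svn}. By Bernstein's inequality~\cite{B}, $\gr E$ has dimension at least $p$. Hence there is a homogeneous $g\in\gr B$ whose annihilator $\fp\subset A$ is prime, and such that $A/\fp$ contains the polynomial ring in all $z'_m$ with $m<-p$ and in $p$ of the variables $z'_m$ with $|m|\le p$. So the graded dimension of $A/\fp$ is at least
$$\bigl((2p+1)(1-q)\bigr)^{-p}\prod_{m>p}(1-q^{p+1+m})^{-1}.$$
Let $m_0\geq -p-1$ be the largest $m$ with $z'_m\notin\fp$.

In $\gr\WW(\mu,B)$ apply to $v_\mu\otimes g\otimes|ar\rangle$ the products $u\,x_Iy_J\,f$. Here $f$ runs through a monomial basis of $A/\fp$. The factors $x_I$ and $y_J$ run through the ordered products of distinct elements $x^j_m$ with $m<a$ and $y^j_m$ with $m\le m_0-a$, respectively. The factor $u$ runs through a set of monomials in the negative root vectors of $\fs$ which, applied to $v_\mu$, give a basis of $L'(\mu)$.

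The resulting vectors are linearly independent. Indeed, by~\eqref{ysymb}, $y^j_m$ acts on $Ag\otimes F$ as a non-zero multiple of $z'_{m_0}\psi^{*j}_{m-m_0}$, plus terms which give smaller energy in $F$. So the vectors $x_Iy_J(g\otimes|ar\rangle)$ are independent over the domain $A/\fp$. Moreover, $u(v_\mu\otimes w)$ equals $uv_\mu\otimes w$ plus terms of higher weight in $L'(\mu)$.

The starting vector is the symbol of an element of $\cU v$. So, up to a fixed power of $q$, the series $(1-q)\sum_j\dim(\cU_{\le j}v)q^j$ is at least the graded dimension of $A/\fp$ multiplied by
$$\chi_\mu(q)\prod_{m<a}(1+q^{-m})^r\prod_{m\le m_0-a}(1+q^{p+1-m})^r .$$
The two infinite products, divided by $\chi_F(q)$, tend to $2^{-r(p+1-m_0)}\ge2^{-2r(p+1)}$ as $q\to1$. Since $P^+_{k-1}$ is finite, the assertion follows.
\end{proof}

\subsection{The classification}
\begin{thm}\label{simple}
(i) Every irreducible module $L\in\cC$ is isomorphic to the socle of $\WW(\mu,B)$ for a unique $\mu\in P^+_{k-1}$ and a unique irreducible Heisenberg module $B$. It is a highest weight module if and only if $B$ is a Fock module.

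(ii) If $B$ is irreducible and holonomic, then $\WW(\mu,B)$ has finite length and an irreducible socle.

(iii) There is an irreducible $B$ such that all $\WW(\mu,B)$ have zero socle.
\end{thm}
Irreducible $D_1$-modules are holonomic. So in depth at most one, (i) and (ii) give a bijection between the irreducible modules and the pairs $(\mu,B)$.

\begin{proof}[Proof of (i) and (ii)]
Let $B$ be irreducible and let $p$ be minimal such that~\eqref{svn} holds. If $p=0$, then $\WW(\mu,B)=\WW(\lambda)$ has the socle $L^-(\lambda)$. If $p>0$, then $z'_p$ is injective on $B$, and $B$ is the socle of $B^\circ:=B[(z_p')^{-1}]$. By Theorem~\ref{positive}, $\WW(\mu,B^\circ)$ is a simple object of $\cC_p^\circ$. It is therefore the localization of each of its non-zero submodules, and any two of these intersect. So $\WW(\mu,B)$ has at most one irreducible submodule. This submodule has depth $p$ and determines $\mu$ and $B^\circ$. Together with Proposition~\ref{hw}, this proves uniqueness.

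If $L$ has depth $0$, then $L=L^-(\lambda)$ by Theorem~\ref{generic} and Proposition~\ref{hw}. Let $L$ have depth $p>0$. Then $L$ is not a highest weight module, and $L[z_p^{-1}]$ is a simple object $\WW(\mu,B^\circ)$ of $\cC_p^\circ$. For each non-zero Heisenberg submodule $B'\subset B^\circ$, the module $\WW(\mu,B')$ meets $L$, and so contains $L$. Let $B$ be the intersection of all such $B'$. Then $L\subset\WW(\mu,B)$, so $B$ is non-zero and hence irreducible. This proves (i).

For (ii) we may take $p>0$. Filter $M:=\WW(\mu,B)$ as in~\ref{fil}. Since $E$ is holonomic,
$$\sum_j\dim(M_{\le j})q^j=O(\Theta(q))\quad\text{as }q\to1 .$$
This series is additive for the induced filtrations on subquotients. If $Z$ is a subquotient and $v\in Z_{\le j_0}$, then $\cU_{\le j}v\subset Z_{\le j+j_0}$. By Proposition~\ref{bern}, each non-zero subquotient contributes at least $(c+o(1))\Theta(q)$. Hence the length of $M$ is finite.
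\end{proof}

\subsection{Proof of Theorem~\ref{simple}(iii)}
Take $p=2$. By~\cite{St}, Thm.~1.1, there is $S\in D_2$ such that $E:=D_2/D_2S$ is irreducible. Let $s>0$ be the degree of $S$ in the four generators. Applying a linear automorphism of $D_2$, we may assume that $(z'_{-2})^s$ occurs in $S$. Then no power of $z'_2$ lies in $D_2S$, so $z'_2$ is injective on $E$. Define $B$ by~\eqref{svn} with $z'_0=0$. We show that $M:=\WW(\mu,B^\circ)$ has no irreducible submodules.

\subsubsection{}
The twist $M^\sigma$ is a simple object of $\cC_2^\circ$, so $M^\sigma\cong\WW(\bar\mu,\bar B)$. By the proof of (i), it suffices to show that $\bar B$ has no irreducible submodules.

Let $T\subset M$ be the subspace killed by the positive root vectors of $\fs$, by $z_m$ for $m>2$, by $x^j_m$ for $m\ge0$, and by $y^j_m$ for $m\ge3$. Apply Proposition~\ref{equiv} to $M$ with $a=0$ and to $M^\sigma$ with $a=3$. It identifies $T$ both with $D_2^\circ/D_2^\circ S$ and with the second factor of $\bar B$ in~\eqref{svn}. Let $-z''_m$ be the Heisenberg operators of $\bar B$. On $T$ one has $z_m=z'_m=z''_m$ for $m=1,2$.

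The vector $|ar\rangle$ has charge $-ar$ and is killed by $L_1^F$. Applying~\eqref{vir} to $M$ and to $M^\sigma$, we obtain on $T$
\begin{align*}
\ell L_1&=z'_{-1}z_2+(z_0-r)z_1=z''_{-1}z_2+(z_0-2r)z_1,\\
\ell L_0&=z'_{-2}z_2+z'_{-1}z_1+\mathrm{const}=z''_{-2}z_2+z''_{-1}z_1+\mathrm{const}.
\end{align*}
Therefore
\begin{equation}\label{twist}
z'_{-1}=z''_{-1}-rz_1z_2^{-1},\qquad z'_{-2}=z''_{-2}+rz_1^2z_2^{-2}+\mathrm{const}\cdot z_2^{-1}.
\end{equation}

\subsubsection{}
Let $D''\subset D_2^\circ$ be the Weyl algebra generated by $z_1,z_2,z''_{-1},z''_{-2}$, and let $v\in T$ be the class of $1$. Every non-zero $D''$-submodule of $T$ contains some $z_2^jv$. So it is enough to prove that $z_2^jv\notin D''z_2^{j+1}v$ for all $j$.

Grade $D_2^\circ$ by $\deg z_2=1$ and $\deg z''_{-2}=-1$, the subalgebra $D'$ generated by $z_1,z''_{-1}$ having degree $0$. The annihilator of $z_2^jv$ in $D_2^\circ$ is generated by $S':=z_2^{2s+j}Sz_2^{-j}$. By~\eqref{twist},
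$$S'=c'z_1^{2s}+\text{terms of positive degree},\qquad c'\ne0 .$$
We have to show that $1\notin D''z_2+D_2^\circ S'$.

The elements of non-negative degree form a subalgebra of $D''$ normalized by $z_2$. So $S'$ acts from the right on $Y:=D_2^\circ/D''z_2$. The space $Y$ is graded in non-positive degrees, its components are free $D'$-modules, and $Y_0=D'$. Right multiplication by $z_1^{2s}$ is injective on each component. If $wS'=1$ in $Y$, then the lowest component of $w$ has degree $0$. Thus $w\in D'$ and $c'wz_1^{2s}=1$, which is impossible. \qed

\end{document}
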